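# Hankel–Schur Multipliers: Variation over Scales and Universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of Aleksandrov and Peller of describing the Hankel matrices that are Schur multipliers of $S_p$, $0<p<1$. We introduce the $q$-variation of a sequence over the dyadic scales. Its finiteness for some $q<p/(1-p)$ is sufficient, and its finiteness for all $q>p/(1-p)$ is necessary. The underlying estimates determine the multiplier quasinorm for a symbol of degree $N$ to within a power of $\log\log N$. We then show that the exact problem is universal: every finite matrix can be encoded linearly in a Hankel matrix with almost the same multiplier quasinorm. Consequently, no exact description of Besov, Triebel–Lizorkin or Carleson type exists. For $p=1$ the construction places the space of all Schur multipliers, as a complemented subspace, among the completely bounded multipliers of $H^1$.

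## 1. Introduction

Write $A\star B$ for the entrywise product of two matrices, and $S_p$ for the Schatten–von Neumann class. A matrix $A$ is a *Schur multiplier* of $S_p$ if
$$\|A\|_{\mathfrak M_p}=\sup\{\|A\star B\|_{S_p}:\ \|B\|_{S_p}\le1\}<\infty .$$
Throughout, $0<p\le1$ and $p_\#=p/(1-p)$. For a sequence $f$ on $\mathbb Z_+$ let $\Gamma_f=\{f(j+k)\}_{j,k\ge0}$. If $\Gamma_f\in\mathfrak M_p$, it is called a *Hankel–Schur multiplier* of $S_p$.

Two neighbouring classes have simple descriptions. By theorems of Peller, Pekarskii and Semmes, $\Gamma_f\in S_p$ exactly when the symbol $\sum f(j)z^j$ lies in the Besov space $B_p^{1/p}$ (see [Pel2]). Aleksandrov and Peller [AP1] proved that the Toeplitz matrices in $\mathfrak M_p$, $p<1$, are those given by discrete measures with $p$-summable masses.

The main problem of [AP1] is to describe the Hankel–Schur multipliers. That paper shows that their symbols satisfy
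$$\big(B^{1/p-1}_{p,\,2p/(2-p)}\big)_+\ \subset\ \Big\{\sum f(j)z^j:\ \Gamma_f\in\mathfrak M_p\Big\}\ \subset\ \big(B^{1/p-1}_{p,\infty}\big)_+ . \tag{1.1}$$
It also gives other sufficient Besov conditions and settles the cases of lacunary series and singular measures. For symbols of degree $N$ these Besov estimates leave a gap of a power of $\log N$. Later work on $\mathfrak M_p$ concerns general matrices [AP2] and the triangular projection [AP3]. For $p=1$, Hankel–Schur multipliers arose in the study of power bounded operators [Pel1], and Pisier identified them with the completely bounded multipliers of $H^1$ ([Pis], Theorem 6.2; see also [ALZ]).

In §4 we attach to $f$ a decreasing sequence $\omega_n(f)$. It records how badly $f$ can be approximated by exponential sums with separated frequencies on $n$ disjoint ranges of scales. We prove that
$$c\,\sup_{n\ge0}\Big(\frac{n+1}{\log(n+2)}\Big)^{1/p-1}\omega_n(f)\ \le\ \|\Gamma_f\|_{\mathfrak M_p}\ \le\ C\Big(\sum_{n\ge0}\frac{\omega_n(f)^p}{(n+1)^p}\Big)^{1/p}. \tag{1.2}$$
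For $p<1$ this decides whether $\Gamma_f\in\mathfrak M_p$, except within logarithmic factors of the critical rate $\omega_n=n^{1-1/p}$.

Inequality (1.2) is not an exact criterion, and §5 shows what an exact criterion would have to do. The space of *all* $d\times d$ matrices, with the quasinorm of $\mathfrak M_p$, embeds almost isometrically in the space of Hankel–Schur multipliers, by an explicit linear formula. In §6 we deduce that for $p<1$ no size condition on a linear transform of the symbol describes these multipliers. Sections 2 and 3 contain known facts and auxiliary estimates.

Some of the ideas have precedents. The telescoping in §4 develops the block-triangular inequality of [AP1], §3. The splitting into rectangles follows the usual treatment of triangular truncations and of kernels $\varphi(\max(x,y))$, cf. [AJPR]. For $1<p<\infty$, sumsets of lacunary sequences are known to link general Schur multipliers with completely bounded Fourier multipliers [H], [NR]. The construction in §5 uses a different mechanism. The lattice obstruction in §6 follows Kalton's work on $S_p$ [K1], [K2].

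## 2. Preliminaries

Constants $c,C$ depend only on $p$ unless stated otherwise. Measures on index sets are positive and finitely supported. Distances on $\mathbb T$ are arc lengths, and $\chi_\xi(k)=\xi^k$.

**Weighted kernels.** Let $\|K\|_{\alpha,\beta}$ be the $S_p$ quasinorm of the matrix $\{\alpha_j^{1/2}K(j,k)\beta_k^{1/2}\}$. We also regard $K$ as an element of $L^2(\alpha)\otimes L^2(\beta)$, so that operators can act on either variable. Since $\|\cdot\|_{S_p}^p$ is subadditive, multipliers can be tested on matrices of rank one:
$$\|K\|_{\mathfrak M_p}=\sup\{\|K\|_{\alpha,\beta}:\ \alpha,\beta\text{ probability measures}\}.$$
Deleting or repeating rows or columns does not increase $\|K\|_{\mathfrak M_p}$. Neither does multiplying them by numbers of modulus at most one. A kernel of rank $d$ satisfies $\|K\|_{\mathfrak M_p}\le d^{1/p}\sup|K|$. By Hölder's inequality,
$$\|K_1\oplus\dots\oplus K_n\|_{\mathfrak M_p}^p\le n^{1-p}\max_i\|K_i\|^p_{\mathfrak M_p}. \tag{2.1}$$

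**Hankel matrices with spectrum in one block.** We use two facts from [AP1], §4 (the remark after Lemma 4.1, and Theorem 4.4, of the arXiv version). If $F\in C^\infty(\mathbb R)$ has compact support, then
$$\sup_{T\in\mathbb N}\big\|\{F((j+k)/T)\}_{j,k\ge0}\big\|_{\mathfrak M_p}<\infty . \tag{2.2}$$
If $T$ is a power of $2$ and $\varphi$ is a polynomial with spectrum in $(T/4,T)$, then
$$T^{1/p}\|\varphi\|_{L^p}\le C\|\Gamma_{\hat\varphi}\|_{S_p}. \tag{2.3}$$

**Separated exponentials.** Let $Z\subset\mathbb T$ be $\delta$-separated, and let $\mathcal G$ be the Gram matrix of $\{\chi_\zeta\}_{\zeta\in Z}$ for the uniform probability measure on $M$ consecutive integers. The Montgomery–Vaughan inequality [MV] gives
$$\|\mathcal G-I\|\le \frac{2\pi}{M\delta}. \tag{2.4}$$

## 3. Some Auxiliary Results

The first lemma is a form of the data processing inequality for Gaussian vectors. It replaces the block-diagonal projection, which is unbounded on $S_p$ for $p<1$.

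**Lemma 3.1.** *Let $X=(X_1\ X_2)$ be a finite matrix divided into two groups of columns, and let $\Pi$ be a contraction. Then*
$$\|\Pi X_2\|^p_{S_p}\le\|X\|^p_{S_p}-\|X_1\|^p_{S_p}+\|\Pi X_1\|^p_{S_p}.$$

**Proof.** Put $A=X_1X_1^*$. The formula $x^{p/2}=c\int_0^\infty\log(1+x/t)\,t^{p/2-1}dt$ gives
$$\|X\|^p_{S_p}-\|X_1\|^p_{S_p}=c\int_0^\infty\log\det\big(I+X_2^*(t+A)^{-1}X_2\big)\,t^{p/2-1}dt .$$
The operator $V=(t+\Pi A\Pi^*)^{-1/2}\Pi(t+A)^{1/2}$ satisfies $VV^*\le I$. Hence $V^*V\le I$, that is, $\Pi^*(t+\Pi A\Pi^*)^{-1}\Pi\le(t+A)^{-1}$. So the integral does not increase when $X$ is replaced by $\Pi X$. Finally, $\|\Pi X_2\|_{S_p}\le\|\Pi X\|_{S_p}$. ∎

Fix $w\in C^\infty(\mathbb R)$ with $0\le w\le1$, $\operatorname{supp}w\subset[1/2,1]$, and $w=1$ on $[5/8,7/8]$. For $T=8,16,32,\dots$ and a measure $\kappa$ on $\mathbb Z_+$, put
$$f_{j,T}(z)=\sum_uw(u/T)f(j+u)z^u,\qquad \sigma_T(f,\kappa)=T^{1/p-1}\Big\|\Big(\sum_j\kappa_j|f_{j,T}|^2\Big)^{1/2}\Big\|_{L^p(\mathbb T)} .$$
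Note that $\sigma_T^p$ is subadditive in $f$. Let $\lambda_T$ be the uniform probability measure on the integers of $[T/8,9T/8)$.

**Lemma 3.2.** $\sigma_T(f,\kappa)\le C\|\Gamma_f\|_{\kappa*\lambda_T,\lambda_T}$.

**Proof.** Put $X_j=\{T^{-1}f(j+T/4+x+y)\}_{0\le x,y<T}$. Apart from zero rows and columns, the Hankel matrix with symbol $\bar z^{T/4}f_{j,T}$ is $TX_j\star\{w(\frac14+\frac{x+y}T)\}$. By (2.2) and (2.3), for all signs $r_j$,
$$T^{1-p}\Big\|\sum r_j\kappa_j^{1/2}f_{j,T}\Big\|^p_{L^p}\le C\Big\|\sum r_j\kappa_j^{1/2}X_j\Big\|_{S_p}^p .$$
Average over the signs. On the left use Khintchine's inequality. On the right, concavity of $A\mapsto\operatorname{tr}A^{p/2}$ bounds the average by $C\operatorname{tr}(\sum\kappa_jX_j^*X_j)^{p/2}=C\|\Gamma_f\|^p_{\kappa*\lambda_T,\lambda_T}$. ∎

The next lemma uses the sampling argument of [AP1], Lemma 4.1.

**Lemma 3.3.** *Given $f,\kappa,T$, there are finitely many points $\xi\in\mathbb T$ and functions $h_\xi$ such that*
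$$f(j+u)=\sum_\xi h_\xi(j)\xi^u\quad\big(j\ge0,\ \tfrac{5T}8\le u\le\tfrac{7T}8\big),\qquad\sum_\xi\|h_\xi\|^p_{L^2(\kappa)}\le\sigma_T(f,\kappa)^p .$$

**Proof.** Let $\xi$ run over a rotated copy of the $T$th roots of unity, and put $h_\xi(j)=f_{j,T}(\bar\xi)/T$. The identity is Fourier inversion. The average of $\sum\|h_\xi\|^p$ over the rotations equals $\sigma_T(f,\kappa)^p$. ∎

A *range* is an interval of integers $Q=[a,b]$ with $3\le a\le b$. Put
$$\|f\|_Q=\sup\big\{\sigma_{2^m}(f,\kappa):\ m\in Q,\ \kappa\text{ a probability measure on }[0,2^b]\big\}.$$
This depends only on the values of $f$ between $2^{a-1}$ and $2^{b+1}$.

**Corollary 3.4.** *For $3\le m\le b$, the restriction of $\Gamma_f$ to $[2^m,2^{b+1})\times[0,2^{m+1})$ has multiplier quasinorm at most $C\|f\|_{[m,b+2]}$.*

**Proof.** Let $T=2^m$, and divide the columns into eight intervals $[k_0,k_0+T/4)$. On each of them write $j+k=(j+k_0-5T/8)+u$. Apply Lemma 3.3 with the correspondingly translated row measure. ∎

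Let $\mathcal E_a$ be the set of sums $\sum_{\zeta\in Z}c_\zeta\chi_\zeta$, where $Z$ is any $2^{-a}$-separated subset of $\mathbb T$. A difference of two such sums is controlled by a single long window.

**Lemma 3.5.** *There is an integer $D=D(p)\ge3$ with the following property. If $a\ge3$, $e,e'\in\mathcal E_a$ and $T\ge2^{a+D}$, then the restriction of $\Gamma_{e-e'}$ to $[0,T]^2$ has multiplier quasinorm at most $C\sigma_T(e-e',\delta_0)$.*

**Proof.** Join two frequencies of $g=e-e'$ if their distance is less than $2^{-a}/3$. This divides the frequencies into clusters $\gamma$ of at most two points, with mutual distances at least $2^{-a}/3$. Accordingly $g=\sum g_\gamma$. For $\gamma=\{\zeta,\zeta e^{i\theta/T}\}$ write
$$g_\gamma(x)=\zeta^x\big(A+B\phi(x)\big),\qquad\phi(x)=\frac{e^{i\theta x/T}-1}{\min(1,|\theta|)},\qquad m_\gamma=|A|+|B| .$$
For a one-point cluster take $B=0$. Since $|\phi|\le2$ on $[0,2T]$ and $\Gamma_{g_\gamma}$ has rank at most two, the $p$th power of the quasinorm in question is at most $C\sum m_\gamma^p$.

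Put $P_\gamma=T^{1/p-1}(g_\gamma)_{0,T}$. For $h=\lfloor T/\max(4,|\theta|)\rfloor$ we have $|\phi(x+h)-\phi(x)|\ge1/(4\pi)$. Hence $\max_{[5T/8,7T/8]}|g_\gamma|\ge cm_\gamma$, and Lemma 3.3 gives $\int_{\mathbb T}|P_\gamma|^p\ge cm_\gamma^p$.

Repeated summation by parts gives
$$|P_\gamma(z)|^p\le Cm_\gamma^p\,T\big(1+T\operatorname{dist}(\bar z,\gamma)\big)^{-2}.$$
Indeed, for $|\theta|\le1$ each derivative of $w(x)\phi(Tx)$ is bounded uniformly in $\theta$, and for $|\theta|>1$ the two exponentials can be treated separately. The sets $U_\gamma=\{z:\operatorname{dist}(\bar z,\gamma)<2^{-a}/6\}$ are disjoint, so
$$\sigma_T(g,\delta_0)^p\ge\sum_\gamma\Big(\int_{\mathbb T}|P_\gamma|^p-2\int_{\mathbb T\setminus U_\gamma}|P_\gamma|^p\Big)\ge\Big(c-C\frac{2^a}T\Big)\sum_\gamma m_\gamma^p .$$
It remains to take $D$ large. ∎

## 4. Hankel–Schur Multipliers and Variation over Scales

Define the *oscillation* of $f$ on a range $Q=[a,b]$ by
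$$\operatorname{osc}_Qf=\inf_{e\in\mathcal E_a}\|f-e\|_Q .$$
It increases with $Q$. Put
$$\omega_0(f)=\|f\|_{\ell^\infty}+\sup_Q\|f\|_Q,\qquad\omega_n(f)=\sup_{Q_1,\dots,Q_n}\ \min_i\operatorname{osc}_{Q_i}f\quad(n\ge1),$$
and define the *$q$-variation over scales* by
$$V_q(f)=\omega_0(f)+\sup_{\{Q_i\}}\Big(\sum_i(\operatorname{osc}_{Q_i}f)^q\Big)^{1/q}.$$
In both definitions the ranges $Q_i$ are pairwise disjoint.

**Theorem 4.1.** *Let $0<p\le1$. Then inequalities (1.2) hold for every sequence $f$.*

**Corollary 4.2.** *Let $0<p<1$. If $V_q(f)<\infty$ for some $q<p_\#$, then $\Gamma_f\in\mathfrak M_p$. If $\Gamma_f\in\mathfrak M_p$, then $V_q(f)<\infty$ for every $q>p_\#$.*

**Proof.** We have $\omega_n\le n^{-1/q}V_q$. Conversely, the $n$th largest oscillation in a disjoint family is at most $\omega_n$. ∎

**Corollary 4.3.** *Let $f$ be supported in $[0,N]$, $N\ge16$, and let $W=\sup_{n\ge0}(n+1)^{1/p-1}\omega_n(f)$. Then*
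$$c\,(\log\log N)^{1-1/p}\,W\le\|\Gamma_f\|_{\mathfrak M_p}\le C(\log\log N)^{1/p}\,W .$$

**Proof.** We have $\|f\|_{[a,b]}=0$ when $2^{a-1}\ge N$. Hence $\omega_n(f)=0$ for $n\ge\log_2N$. ∎

**Proof of the upper estimate in Theorem 4.1.** We bound $\|\Gamma_f\|_{\alpha,\beta}$ for probability measures $\alpha,\beta$. For $Q=[a,b]$ put $B_Q=[2^a,2^{b+1})$ and $Q^*=[a-D,b+2]$. The rows and columns with index below $2^{D+3}$ contribute at most $C\|f\|_{\ell^\infty}$. We may therefore restrict the matrix to $B_{Q_0}^2$, where $Q_0=[D+3,b_0]$.

Let $\nu(Q)=(\alpha+\beta)(B_Q)$. Every range $Q=[a,b]$ contains a point $m$ such that its *children* $Q_-=[a,m-1]$ and $Q_+=[m+1,b]$ satisfy $\nu(Q_\pm)\le\nu(Q)/2$. Starting from $Q_0$ and omitting empty children, we obtain a finite tree. Its $l$th generation $\mathcal D_l$ consists of at most $2^l$ disjoint ranges, each with $\alpha(B_Q)\beta(B_Q)\le4^{-l}$.

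For each $Q=[a,b]$ in the tree choose $e_Q\in\mathcal E_{a-D}$ with $\|f-e_Q\|_{Q^*}$ arbitrarily close to $\operatorname{osc}_{Q^*}f$. As the tree is finite, we ignore the difference. On $B_Q^2$ we have
$$\Gamma_{f-e_Q}=\Gamma_{f-e_Q}\mathbf 1_{L_Q}+\sum_\pm\Gamma_{e_{Q_\pm}-e_Q}\mathbf 1_{B_{Q_\pm}^2}+\sum_\pm\Gamma_{f-e_{Q_\pm}}\mathbf 1_{B_{Q_\pm}^2}, \tag{4.1}$$
where $L_Q$ is the union of $B_{[m,b]}\times B_{[a,m]}$ and its transpose.

Apply Corollary 3.4 to these two rectangles and to their intersection. It bounds the first term of (4.1) in $\mathfrak M_p$ by $C\operatorname{osc}_{Q^*}f$. For a child $P=[a',b']$, both $e_P$ and $e_Q$ lie in $\mathcal E_{a'-D}$. With $T=2^{b'+1}$,
$$\sigma_T(e_P-e_Q,\delta_0)^p\le\|f-e_P\|_{P^*}^p+\|f-e_Q\|_{Q^*}^p\le2(\operatorname{osc}_{Q^*}f)^p .$$
So Lemma 3.5 bounds the second term by $C\operatorname{osc}_{Q^*}f$ as well. In the same way it bounds $\Gamma_{e_{Q_0}}$ on $B_{Q_0}^2$ by $C\omega_0$. Iterating (4.1), we obtain
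$$\|\Gamma_f\|_{\alpha,\beta}^p\le C\omega_0^p+C\sum_{l\ge0}2^{-lp}\sum_{Q\in\mathcal D_l}(\operatorname{osc}_{Q^*}f)^p .$$
Each $\mathcal D_l$ splits into $D+3$ families in which the ranges $Q^*$ are disjoint. Hence the inner sum is at most $(D+3)\sum_{n=1}^{2^l}\omega_n^p$. Summation over $l$ gives the result. ∎

For the lower estimate we have to extract exponential sums from the sole assumption $\Gamma_f\in\mathfrak M_p$. Let $u_S$ be the uniform probability measure on $\{0,\dots,S-1\}$. Call a measure *$S$-regular* if it has the form $\nu'*u_S$. Such a measure is also $S'$-regular for every divisor $S'$ of $S$.

**Theorem 4.4.** *Let $\|\Gamma_f\|_{\mathfrak M_p}\le1$, and let $\varepsilon\le2^{-6}$ be a power of $2$ with $\varepsilon^p\le1/n$. Let $s_i=2^{a_i}\le t_i$, $1\le i\le n$, be powers of $2$ such that $s_1\ge\varepsilon^{-8}$ and $s_{i+1}\ge\varepsilon^{-8}t_i$. Let $\alpha_i,\beta_i$ be $s_i$-regular probability measures on $[s_i/8,2t_i]$. Then there are $e_i\in\mathcal E_{a_i}$ such that*
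$$\sum_{i=1}^n\|\Gamma_{f-e_i}\|^p_{\alpha_i,\beta_i}\le Cn^p .$$

**Proof.** We begin with a device that produces exact orthogonality. Let $v_{\xi,S}\in\ell^2(\mathbb Z)$ equal $S^{-1/2}\xi^x$ for $0\le x<S$ and vanish elsewhere. If $\nu=\nu'*u_S$, the map
$$g\mapsto\{S^{-1/2}g(j+x)\mathbf 1_{[0,S)}(x)\}_{j,x} \tag{4.2}$$
is an isometry of $L^2(\nu)$ into $L^2(\nu')\otimes\ell^2(\mathbb Z)$. It takes $\chi_\xi$ to $\chi_\xi\otimes v_{\xi,S}$. For an arc $I$, let $P_I$ be the orthogonal projection of $\ell^2(\mathbb Z)$ onto the sequences $x\mapsto\int_Ig(\xi)\xi^x\,|d\xi|$, $g\in L^2(I)$.

An *$S$-partition* is a partition of $\mathbb T$ into $\varepsilon^3S$ equal arcs. Its *margin* is the set of points within $\varepsilon^{-2}/S$ of an endpoint. We use two facts.

(a) Given a finite measure on $\mathbb T$, some rotation of the partition has a margin that carries at most an $\varepsilon$-fraction of the mass. This follows by averaging.

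(b) If $\xi\in I$ is outside the margin, then $\|v_{\xi,S}-P_Iv_{\xi,S}\|\le C\varepsilon$. This is the tail estimate for the Fejér kernel.

Put $r_i=\varepsilon^{-3}t_i$. Let $\rho_i$ be the uniform probability measure on $[5r_i,6r_i)$, and let $\tilde\beta_i=(\beta_i+\rho_i)/2$. Let $X$ be the block matrix whose $(i,i')$ block is $\Gamma_f$ with weights $\alpha_i/n$ and $\tilde\beta_{i'}/n$. Then $\|X\|_{S_p}\le1$.

Subscripts of $X$ indicate the groups of rows and columns that are retained. The numbers
$$\Delta_i=\|X_{\bullet,\le i}\|_{S_p}^p-\|X_{\bullet,<i}\|_{S_p}^p,\qquad\Delta_i'=\|X_{\ge i,\bullet}\|_{S_p}^p-\|X_{>i,\bullet}\|_{S_p}^p$$
are nonnegative, and $\sum(\Delta_i+\Delta_i')\le2$. It is therefore enough to find $e_i\in\mathcal E_{a_i}$ with
$$\|\Gamma_{f-e_i}\|^p_{\alpha_i/n,\,\tilde\beta_i/n}\le C(\Delta_i+\Delta_i'+\varepsilon^p). \tag{4.3}$$
Fix $i$ and drop it from $s,t,r,\rho,\tilde\beta$. We write $Y\approx Y'$ if $\|Y-Y'\|_{S_p}^p\le C\varepsilon^p$. For $i=n$, Steps 1 and 2 are void and we take $Z=\varnothing$.

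*Step 1: a spectral decomposition of the later rows.* Put $S=\varepsilon^{-4}r\le s_{i+1}/64$. The measures $\alpha_l$, $l>i$, are $S$-regular and are supported in $[5S,\infty)$. Write $\alpha_l=\alpha_l'*u_S$. By (4.2), the row space of these groups embeds in $H_0\otimes\ell^2(\mathbb Z)$, where $H_0=\bigoplus_{l>i}L^2(\alpha_l'/n)$.

Apply Lemmas 3.2 and 3.3 with $T=8S$ to the measure $\sum_{l>i}\alpha_l'/n$ translated by $-5S$. The columns in the groups $\le i$ have indices $k\le6r\le S$, so
$$X_{>i,\le i}=\sum_\xi(h_\xi\otimes v_{\xi,S})\otimes\chi_\xi,\qquad\sum_\xi\|h_\xi\|_{H_0}^p\le C .$$
Use (a), with masses $\|h_\xi\|^p$, to choose an $S$-partition $\{I\}$, and discard the $\xi$ in its margin. Let $\xi_I$ be the centre of $I$. For $\xi\in I$ and $k\le6r$ we have $|\xi^k-\xi_I^k|\le6\pi\varepsilon$. Together with (b) this gives
$$X_{>i,\le i}\approx\sum_IH_I\otimes\chi_{\xi_I},\qquad H_I=\sum_{\xi\in I}h_\xi\otimes P_Iv_{\xi,S}. \tag{4.4}$$
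The vectors $H_I$ are pairwise orthogonal, and $\sum\|H_I\|^p\le C$.

Use (a) again, with masses $\|H_I\|^p$ at the points $\xi_I$, to choose an $s$-partition $\{J\}$. Discard the $I$ with $\xi_I$ in its margin, and those with $H_I=0$. Relation (4.4) remains valid.

*Step 2: one frequency in each arc $J$.* Put $G_J=\sum_{\xi_I\in J}H_I$, keeping only the arcs $J$ for which the sum is nonempty. Let $\Pi$ be the projection onto the orthogonal complement of all the $G_J$. It preserves each of the mutually orthogonal spaces $\operatorname{span}\{H_I:\xi_I\in J\}$.

The columns in the groups $<i$ have indices $k\le\varepsilon^4s$. For such $k$, the function $\xi\mapsto\xi^k$ varies by at most $2\pi\varepsilon$ on each $J$. Thus $\Pi X_{>i,<i}\approx0$. Apply Lemma 3.1 to $X_{\bullet,\le i}$, with the contraction that restricts to the later rows and then applies $\Pi$. This yields
$$\|\Pi X_{>i,i}\|_{S_p}^p\le\Delta_i+C\varepsilon^p .$$

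From now on the column space is $L^2(\tilde\beta/n)$. Put $\Phi_J=\sum_{\xi_I\in J}H_I\otimes\chi_{\xi_I}$. Embed the column space by (4.2), with $s$ in place of $S$, and replace $v_{\xi_I,s}$ by $P_Jv_{\xi_I,s}$ in $\Pi\Phi_J$. The resulting tensors have orthogonal row spaces and orthogonal column spaces for different $J$. By (b), the $p$th powers of the errors sum to at most $C\varepsilon^p$. Since $\Pi X_{>i,i}\approx\sum\Pi\Phi_J$, we conclude that
$$\sum_J\|\Pi\Phi_J\|^p_{S_p}\le\Delta_i+C\varepsilon^p .$$

Write $\Phi_J-\Pi\Phi_J=G_J\otimes\varphi_J$. Orthogonality of the $H_I$ gives
$$\|\Pi\Phi_J\|_{S_2}^2=\sum_{\xi_I\in J}\|H_I\|^2\|\chi_{\xi_I}-\varphi_J\|^2,\qquad\|G_J\|^2=\sum_{\xi_I\in J}\|H_I\|^2 .$$
So one of the points $\xi_I\in J$, call it $\zeta_J$, satisfies
$$\|G_J\|\,\|\chi_{\zeta_J}-\varphi_J\|\le\|\Pi\Phi_J\|_{S_2}\le\|\Pi\Phi_J\|_{S_p}.$$
Therefore
$$\Big\|X_{>i,i}-\sum_JG_J\otimes\chi_{\zeta_J}\Big\|^p_{S_p}\le2\Delta_i+C\varepsilon^p. \tag{4.5}$$
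The set $Z=\{\zeta_J\}$ avoids the margin, so it is $2\varepsilon^{-2}/s$-separated.

*Step 3: passage to the rows of group $i$.* Both $\rho$ and $\tilde\beta$ are $s$-regular. By (2.4), the Gram matrices of $\{\chi_\zeta\}_{\zeta\in Z}$ for these measures lie between $\frac12I$ and $2I$.

For $g\in L^2(\tilde\beta)$, let $\mathcal Rg$ be the combination of the $\chi_\zeta$ that is nearest to $g$ in $L^2(\rho)$, regarded as an element of $L^2(\tilde\beta)$. Then $\mathcal R$ is linear, $\mathcal R\chi_\zeta=\chi_\zeta$ for $\zeta\in Z$, and
$$\|\mathcal Rg\|^2_{L^2(\tilde\beta)}\le C\sum_{\zeta\in Z}|\langle g,\chi_\zeta\rangle_\rho|^2\le C\|g\|^2_{L^2(\tilde\beta)}. \tag{4.6}$$
Let $\mathcal R$ act on the column variable. By (4.5), $\|(I-\mathcal R)X_{>i,i}\|^p_{S_p}\le C(\Delta_i+\varepsilon^p)$.

Now apply Lemma 3.1 to the transpose of $X_{\ge i,\bullet}$. The contraction is restriction to the columns of group $i$, followed by a constant multiple of $I-\mathcal R$. We get
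$$\|(I-\mathcal R)X_{i,i}\|^p_{S_p}\le C(\Delta_i+\Delta_i'+\varepsilon^p). \tag{4.7}$$

*Step 4: $\mathcal RX_{i,i}$ is nearly a Hankel matrix.* By Lemmas 3.2 and 3.3, $f=\sum c_\xi\chi_\xi$ on $[5r,7r]$, with $\sum|c_\xi|^p\le C$. The rows of group $i$ have indices $j\le2t\le r$. Hence
$$\mathcal RX_{i,i}=\sum_\xi c_\xi\,\chi_\xi\otimes\mathcal R\chi_\xi .$$
Put $\delta=\varepsilon/t=\varepsilon^{-2}/r$. If $\operatorname{dist}(\xi,Z)\ge\delta$, then (2.4) for $Z\cup\{\xi\}$, together with (4.6), gives $\|\mathcal R\chi_\xi\|\le C\varepsilon^2$.

Otherwise $\xi$ is within $\delta$ of exactly one $\zeta\in Z$. Put $b_\xi=\langle\chi_\xi,\chi_\zeta\rangle_\rho$, so that $\chi_\xi-b_\xi\chi_\zeta\perp\chi_\zeta$ in $L^2(\rho)$. Applying (2.4) to $Z$ and to $(Z\setminus\{\zeta\})\cup\{\xi\}$, we get from (4.6) that $\|\mathcal R\chi_\xi-b_\xi\chi_\zeta\|\le C\varepsilon^2$. Moreover, $|\xi^j-\zeta^j|\le2\varepsilon$ for $j\le2t$.

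Thus each $\chi_\xi\otimes\mathcal R\chi_\xi$ is either $\approx0$ or $\approx b_\xi\,\chi_\zeta\otimes\chi_\zeta$. Summing, we obtain $\mathcal RX_{i,i}\approx\Gamma_e$, where $e$ has its frequencies in $Z$. So $e\in\mathcal E_{a_i}$, and (4.7) gives (4.3). ∎

**Proof of the lower estimate in Theorem 4.1.** Let $\|\Gamma_f\|_{\mathfrak M_p}=1$. By Lemma 3.2, $\omega_m\le\omega_0\le C$, so only large $m$ matter.

Take $m$ disjoint ranges, in increasing order. Let $\varepsilon\le2^{-6}$ be the largest power of $2$ with $\varepsilon^p\le1/m$, and put $h=D+8\log_2(1/\varepsilon)\le C\log m$. Keep every $h$th range. This leaves $n=\lfloor m/h\rfloor$ ranges $Q_i=[a_i,b_i]$. The numbers $s_i=2^{a_i}$ and $t_i=2^{b_i+D}$ satisfy the hypotheses of Theorem 4.4.

First choose $e_i^0\in\mathcal E_{a_i}$ that minimizes $\sigma_{t_i}(f-e,\delta_0)$ over $e\in\mathcal E_{a_i}$ up to $\varepsilon$. Then choose $T_i$ and $\kappa_i$ at which $\|f-e_i^0\|_{Q_i}$ is attained. For any $e\in\mathcal E_{a_i}$, Lemmas 3.2 and 3.5 give
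$$\sigma_{T_i}(e-e_i^0,\kappa_i)^p\le C\sigma_{t_i}(e-e_i^0,\delta_0)^p\le C\sigma_{t_i}(f-e,\delta_0)^p+C\varepsilon^p .$$
Put $\alpha_i=\frac12(\kappa_i*\lambda_{T_i}+\lambda_{t_i})$ and $\beta_i=\frac12(\lambda_{T_i}+\lambda_{t_i})$. Using Lemma 3.2 again, we obtain
$$(\operatorname{osc}_{Q_i}f)^p\le\sigma_{T_i}(f-e,\kappa_i)^p+\sigma_{T_i}(e-e_i^0,\kappa_i)^p\le C\|\Gamma_{f-e}\|^p_{\alpha_i,\beta_i}+C\varepsilon^p .$$
Theorem 4.4 now gives $\sum_i(\operatorname{osc}_{Q_i}f)^p\le Cn^p$. The smallest oscillation is therefore at most $Cn^{1-1/p}\le C(\log m/m)^{1/p-1}$. ∎

## 5. Universality of Hankel–Schur Multipliers

**Theorem 5.1.** *Let $0<p\le1$, $d\ge1$ and $\eta>0$. There is a linear map $E$ from the $d\times d$ matrices to the finitely supported sequences such that*
$$\|A\|_{\mathfrak M_p}\le\|\Gamma_{EA}\|_{\mathfrak M_p}\le(1+\eta)\|A\|_{\mathfrak M_p}.$$
*If $p=1$, there is also a linear map $R$ from $\mathfrak M_1$ to the $d\times d$ matrices such that $R\Gamma_{EA}=A$ and $\|RB\|_{\mathfrak M_1}\le(2+\eta)\|B\|_{\mathfrak M_1}$.*

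It is easy to make $A$ a submatrix of a Hankel matrix. The difficulty is that all translates of its rows then appear too, and they increase the quasinorm. We superpose many copies of $A$ so that an untranslated row serves $L$ copies at once, while each row is a harmful translate for at most one copy. The harmful rows then lose a factor $L^{-1/2}$.

**Proof.** We may assume $\|A\|_{\mathfrak M_p}=1$, and all estimates will be uniform in such $A$. The parameters $\tau,L,K,M$ are chosen in this order.

We use the following observation several times. Let $\Psi$ be a $C^\infty$ function on a torus, and let $z,z'$ be arbitrary maps into the torus. Then the kernel $\Psi(z(j)+z'(k))$ has multiplier quasinorm at most $C_\Psi$. If $z$ or $z'$ is moved uniformly by at most $\delta$, the kernel changes by at most $C_\Psi\delta$ in $\mathfrak M_p$. Both claims follow by expanding $\Psi$ in a Fourier series.

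*The construction.* Take $C^\infty$ functions $\phi_1,\dots,\phi_d:\mathbb R/\mathbb Z\to[-1,1]$ with disjoint supports not containing $0$. Choose them so that $\phi_a(\xi_a^\pm)=\pm1$ at some rational points $\xi_a^\pm\in(0,1)$. Put
$$F(x,y)=\sum_{a,b}A_{ab}\phi_a(x)\phi_b(y).$$
Then $|F|\le1$ and $\|F\|_{\mathfrak M_p}=1$. Fix $\eta'>0$, and choose $\tau>0$ so small that

- all the $\phi_b$ vanish on $[-\tau,\tau]$;
- the kernel $F(x,y+y')$, with rows $(x,y)$, $|y|\le\tau$, and columns $y'$, satisfies $\|\cdot\|^p_{\mathfrak M_p}\le1+\eta'$.

Let $G:\mathbb R/\mathbb Z\to[0,1]$ be smooth and supported in $[-\tau,\tau]$, with $G(0)=1$.

For large integers $L$ and $K$ put $S=K^{L+1}$. The copies of $A$ are indexed by the pairs $g=(n,l)$ with $K^L<n\le S$ and $1\le l\le L$. Define
$$I_g=[n-K^l,\,n-K^{l-1}),\qquad I_g'=[n-K^{l-1},\,n],\qquad h_l=K^l-K^{l-1},$$
and define $\theta_l>0$ by
$$\theta_l^p\,S^{1-p}h_l^{p/2}=\frac1{2L}. \tag{5.1}$$

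Let $M$ be a large multiple of $4$ and of the denominators of the $\xi_a^\pm$. Put $N_0=0$. Choose distinct positive powers $N_1<\dots<N_S$, $P_g$, $P_g'$ of $M^2$ so that, for $g=(n,l)$,
$$N_{n-1}<P_g<N_n,\qquad N_{m-1}<P_g'<N_m\quad\text{with }m=\min I_g .$$
Put $x_g(j)=j/P_g$ and $y_g(j)=j/P'_g$ modulo $1$, and $G_g(j)=\prod_{l'<l}G(y_{(n,l')}(j))$. Our sequence is
$$f_A=\sum_gf_g,\qquad f_g(j)=\theta_l\,w(j/N_n)\,G_g(j)\,F\big(x_g(j),y_g(j)\big).$$
It depends linearly on $A$.

*The upper estimate.* Say that $j$ has *class* $m$ if $MN_{m-1}\le j<MN_m$. If $f_g(j+k)\ne0$, then the larger of the classes of $j$ and $k$ is $n$. We estimate the sum over $g$ of the parts of $\Gamma_{f_g}$ in which $j$ has class $n$. The remaining parts are treated symmetrically, which doubles the bound for the $p$th power.

Suppose that $k$ has class below $\min I_g'$. Then $k/N_n$, $k/P_g$ and $k/P'_{(n,l')}$, $l'<l$, are all at most $1/M$. By the observation above, $f_g(j+k)$ may then be replaced by
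$$\theta_l\,w(j/N_n)\,G_g(j)\,F\big(x_g(j),\,y_g(j)+y_g(k)\big), \tag{5.2}$$
with an error that tends to $0$ in $\mathfrak M_p$ as $M\to\infty$. (Only the rows $j\le N_n$ matter, so $w$ can be regarded as a function of period $4$.) If $k$ has class below $\min I_g$, we may also drop $y_g(k)$. The number of pairs $g$ does not depend on $M$, so the total error tends to $0$.

Call a row $j$ of class $n$ *good* for $g=(n,l)$ if $|y_g(j)|\le\tau$. Call it *bad* for $g$ if it is not good and $G_g(j)\ne0$. A row is bad for at most one $g$, because $l$ must be the least index with $|y_{(n,l)}(j)|>\tau$.

Let $\alpha,\beta$ be probability measures, and write $\beta(J)$ for the mass of the columns with class in $J$. Let $J_n$ be distinct translates of an interval of $h$ integers, and let $\mu_n\ge0$. Hölder's inequality and (5.1) give
$$\sum_{n\le S}\theta_l^p\mu_n^{p/2}\beta(J_n)^{p/2}\le\frac1{2L}\Big(\frac h{h_l}\Big)^{p/2}\Big(\sum_n\mu_n\Big)^{p/2}. \tag{5.3}$$
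There are four contributions to $\|\cdot\|_{\alpha,\beta}^p$.

1. *Good rows, columns with class in $I_g$.* By the choice of $\tau$ and by (5.3), the total is at most $(1+\eta')/2$.

2. *Bad rows, columns with class in $I_g$.* The kernel (5.2) has multiplier quasinorm at most $C_d\theta_l$, with $C_d$ independent of $L$. Let $m_l$ be the $\alpha$-mass of the rows that are bad for some pair $(n,l)$. Then $\sum m_l\le1$. By (5.3), the total is at most $C_d^pL^{-1}\sum_lm_l^{p/2}\le C_d^pL^{-p/2}$.

3. *Columns with class in $I_g'$.* By (2.2) and the observation, $\|\Gamma_{f_g}\|_{\mathfrak M_p}\le C_L\theta_l$, with $C_L$ independent of $K$ and $M$. By (5.3), the total is at most $C_L^p(2/(K-1))^{p/2}$.

4. *Columns with class below $\min I_g$.* After $y_g(k)$ is dropped, only bad rows contribute. The sum over all $g$ is obtained from the triangular $S\times S$ matrix of ones by repeating rows and columns and multiplying rows by numbers of modulus at most $\theta_1$. The triangular matrix is a sum of at most $1+\log_2S$ direct sums of rectangles of ones. By (2.1) and (5.1), the total is at most $(1+\log_2S)(K-1)^{-p/2}$.

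Choose $L$ so that the second contribution is less than $\eta'$. Since $\log S=(L+1)\log K$, the third and fourth are less than $\eta'$ for all large $K$. For large $M$ we therefore have
$$\|\Gamma_{f_A}\|^p_{\mathfrak M_p}\le1+8\eta'. \tag{5.4}$$

*The lower estimate.* Choose probability vectors $u,v$ with $\|A\|_{u,v}=1$. Form a random point $z=(m,(x_g),(y_g))$ as follows.

- The class $m$ is uniform on $\{1,\dots,S\}$.
- For each $g$ of the form $(m,l)$, let $x_g=\xi_a^\pm$, where the label $a$ has law $u$.
- For each $g$ with $m\in I_g$, let $y_g=\xi_b^\pm$, where the label $b$ has law $v$.
- All other coordinates are $0$.

Given $m$, all labels and signs are independent, and the signs are symmetric. Associate with $z$ the integer
$$j(z)=\tfrac34N_m+\sum_g(x_gP_g+y_gP'_g).$$
As $M\to\infty$, we have $j(z)/N_m\to3/4$, $x_g(j(z))\to x_g$ and $y_g(j(z))\to y_g$. We claim that
$$f_A\big(j(z)+j(z')\big)\longrightarrow\sum_g\theta_l\big(F(x_g,y_g')+F(x_g',y_g)\big). \tag{5.5}$$

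If $m=m'$, both sides vanish for large $M$. If $m>m'$, only the pairs $g=(m,l)$ contribute, and for them $x_g'=y_g=0$. At most one of these pairs has $y_g'\ne0$, because their intervals $I_g$ are disjoint. For that pair the factor $G_g$ tends to $1$. For the others $F(x_g,0)=0$. This proves (5.5). The convergence is uniform, since $z$ ranges over a fixed finite set.

The random variables $\phi_a(x_g)$ and $\phi_b(y_g)$, over all $g,a,b$, are pairwise orthogonal. Their squared norms are $u_a/S$ and $v_bh_l/S$. The limit kernel in (5.5) is therefore an orthogonal direct sum of multiples of the matrix $\{u_a^{1/2}A_{ab}v_b^{1/2}\}$ and of its transpose. The $p$th power of its $S_p$ quasinorm is
$$2\sum_g\theta_l^pS^{-p}h_l^{p/2}=\frac{S-K^L}S=1-\frac1K .$$
Together with (5.4), this proves the first assertion, with $EA$ equal to $f_A$ times a constant close to $1$.

*The left inverse for $p=1$.* Let $\pi$ denote the class and the signs of the random point. Let $j_{a,b}(\pi)$ be the integer $j(z)$ obtained when all $x$-labels equal $a$ and all $y$-labels equal $b$. Let $r_g(\pi)$ and $r_g'(\pi)$ be the signs attached to $x_g$ and $y_g$, taken to be $0$ when that coordinate is $0$. These functions are pairwise orthogonal, so
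$$U=\sum_g\frac{r_g\otimes r_g'}{\|r_g\|_2\|r'_g\|_2}$$
is the kernel of a partial isometry. With $\pi,\pi'$ independent, put
$$(R_0B)_{ab}=\mathbb E\,\big[U(\pi,\pi')\,B\big(j_{a,1}(\pi),j_{1,b}(\pi')\big)\big].$$
For arbitrary weights, pairing $R_0B$ with the kernel $V$ of a contraction is the same as pairing $B$, with repeated rows and columns, with $V\otimes U$. Trace duality gives $\|R_0B\|_{\mathfrak M_1}\le\|B\|_{\mathfrak M_1}$. By (5.5),
$$R_0\Gamma_{f_A}\longrightarrow\sum_g\theta_l\|r_g\|_2\|r_g'\|_2\,A=\tfrac12\big(1-\tfrac1K\big)A .$$
Thus $A\mapsto R_0\Gamma_{EA}$ has an inverse of norm close to $2$. Composing this inverse with $R_0$ gives $R$. ∎

**Remark.** For $\|A\|_{\mathfrak M_p}\le1$ we have $\|f_A\|_{\ell^\infty}\le L\theta_1$, which tends to $0$ as $K\to\infty$. By increasing $M$, we can also move the support of $EA$, and the finitely many indices used by $R$, arbitrarily far to the right.

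## 6. Further Results on Hankel–Schur Multipliers

A quasi-Banach lattice $X$ of measurable functions is *$q$-convex* if
$$\Big\|\Big(\sum|x_i|^q\Big)^{1/q}\Big\|_X\le C_X\Big(\sum\|x_i\|_X^q\Big)^{1/q}$$
for all finite families. The quasinorms of Hardy, Besov, Triebel–Lizorkin and tent spaces, as well as Carleson measure conditions, have the form $\|\Lambda f\|_X$, where $\Lambda$ is linear and $X$ is $q$-convex for some $q>0$. The same is true of the descriptions, recalled in §1, of the Hankel matrices in $S_p$ and of the Toeplitz–Schur multipliers.

**Theorem 6.1.** *Let $0<p<1$, and let $X$ be $q$-convex for some $q>0$. There is no linear map $\Lambda$ from the finitely supported sequences to $X$ for which $\|\Lambda f\|_X$ is equivalent to $\|\Gamma_f\|_{\mathfrak M_p}$.*

**Proof.** Suppose that $\Lambda$ exists, and take $E$ from Theorem 5.1 with $\eta=1$. Let $A_r=\{r_ar_b\}_{a,b\le d}$, where the $r_a$ are independent symmetric signs. Then $\|A_r\|_{\mathfrak M_p}=1$ and $\mathbb EA_r=I_d$, while $\|I_d\|_{\mathfrak M_p}=d^{1/p-1}$.

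At each point, $\Lambda EA_r$ is a polynomial of degree two in the signs. All moments of such polynomials are equivalent, with constants independent of $d$ [B]. Hence
$$|\Lambda EI_d|\le C_q\big(\mathbb E|\Lambda EA_r|^q\big)^{1/q}$$
pointwise. By $q$-convexity, $\|\Lambda EI_d\|_X$ is bounded independently of $d$. This contradicts $\|\Gamma_{EI_d}\|_{\mathfrak M_p}\ge d^{1/p-1}$. ∎

For $p$-convex lattices, which cover all the Besov conditions of [AP1], a direct argument gives a quantitative statement. It shows that such conditions cannot reach the precision of Corollary 4.3.

**Theorem 6.2.** *Let $0<p<1$, let $X$ be $p$-convex, and let $\Lambda$ be a linear map with $\|\Lambda f\|_X\le\|\Gamma_f\|_{\mathfrak M_p}$ for all $f$ supported in $[0,N]$, $N\ge16$. Then there is such an $f$ with $\|\Lambda f\|_X\le CC_X$ and $\|\Gamma_f\|_{\mathfrak M_p}\ge c(\log N)^{1/p-1}$.*

**Proof.** Let $f(2^m)=2^{m(1-1/p)}$ for $2^m\le N/2$, and let $f=0$ elsewhere. The lower bound follows from the lacunary theorem of [AP1], §4: for sequences supported on the powers of $2$, the multiplier quasinorm is equivalent to $\|\{2^{m/p_\#}f(2^m)\}\|_{\ell^{p_\#}}$.

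Take a smooth $F$ supported in $[-1,1]$ and equal to $1$ on $[0,1/2]$. Put $f_\xi(j)=F(j/N)\xi^j$. By (2.2), $\|\Lambda f_\xi\|_X\le C$ for $\xi\in\mathbb T$. The Hardy–Littlewood inequality ([D], Theorem 5.11)
$$\int_0^1(1-r)^{1/p-2}\|h(r\,\cdot)\|_{L^1}\,dr\le C\|h\|_{H^p}$$
implies $\sum_m2^{m(1-1/p)}|\hat h(2^m)|\le C\|h\|_{H^p}$. Apply this pointwise to the analytic polynomial $\xi\mapsto\Lambda f_\xi$. We get $|\Lambda f|\le C(\int_{\mathbb T}|\Lambda f_\xi|^p\,|d\xi|)^{1/p}$, and $p$-convexity finishes the proof. ∎

For $p=1$ the embeddings of §5 can be assembled into a single one.

**Theorem 6.3.** *The space of Hankel–Schur multipliers of $S_1$, that is, the space of completely bounded multipliers of $H^1$, has a complemented subspace isomorphic to $\mathfrak M_1$.*

**Proof.** Use Theorem 5.1 with $\eta=1$, and the remark after it, to choose inductively maps $E_d,R_d$ and integers $0=k_0<k_1<\cdots$ with these properties:

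- $E_dA$ is supported in $(k_{d-1},k_d]$;
- $R_d\Gamma_f$ depends only on the values of $f$ in $(k_{d-1},k_d]$;
- $\|E_dA\|_{\ell^\infty}\le2^{-d}(k_{d-1}+1)^{-1}\|A\|_{\mathfrak M_1}$.

For $A\in\mathfrak M_1$, let $A^{(d)}$ be its upper left $d\times d$ corner, and put $EA=\sum_dE_dA^{(d)}$. The matrix $\Gamma_{E_dA^{(d)}}$ differs from its restriction to $(k_{d-1},k_d]^2$ by a matrix of rank at most $2(k_{d-1}+1)$. This difference has multiplier norm at most $2^{1-d}\|A\|_{\mathfrak M_1}$. The restrictions form a block-diagonal matrix, so $\|\Gamma_{EA}\|_{\mathfrak M_1}\le4\|A\|_{\mathfrak M_1}$.

Moreover, $R_d\Gamma_{EA}=A^{(d)}$. The entrywise limit of the $R_d$ along a free ultrafilter is therefore a left inverse of $A\mapsto\Gamma_{EA}$, of norm at most $3$. ∎

We do not know whether the logarithm on the left of (1.2) can be removed, nor whether $V_{p_\#}(f)$ is finite whenever $\Gamma_f\in\mathfrak M_p$, $p<1$.

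## References

[AJPR] A.B. Aleksandrov, S. Janson, V.V. Peller and R. Rochberg, *An interesting class of operators with unusual Schatten–von Neumann behavior*, arXiv:math/0103028.

[AP1] A.B. Aleksandrov and V.V. Peller, *Hankel and Toeplitz–Schur multipliers*, Math. Ann. 324 (2002), 277–327. References in the text are to arXiv:math/0101264.

[AP2] A.B. Aleksandrov and V.V. Peller, *Schur multipliers of Schatten–von Neumann classes $S_p$*, arXiv:1910.06891.

[AP3] A.B. Aleksandrov and V.V. Peller, *Triangular projection on $S_p$, $0<p<1$, and related inequalities*, arXiv:2207.02975.

[ALZ] L. Arnold, C. Le Merdy and S. Zadeh, *$S^1$-bounded Fourier multipliers on $H^1(\mathbb R)$ and functional calculus for semigroups*, arXiv:2203.16829.

[B] A. Bonami, *Étude des coefficients de Fourier des fonctions de $L^p(G)$*, Ann. Inst. Fourier 20 (1970), 335–402.

[D] P.L. Duren, *Theory of $H^p$ spaces*, Academic Press, 1970.

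[H] A. Harcharras, *Fourier analysis, Schur multipliers on $S^p$ and non-commutative $\Lambda(p)$-sets*, Studia Math. 137 (1999), 203–260.

[K1] N.J. Kalton, *Plurisubharmonic functions on quasi-Banach spaces*, Studia Math. 84 (1986), 297–324.

[K2] N.J. Kalton, *Rademacher series and decoupling*, New York J. Math. 11 (2005), 563–595.

[MV] H.L. Montgomery and R.C. Vaughan, *Hilbert's inequality*, J. London Math. Soc. (2) 8 (1974), 73–82.

[NR] S. Neuwirth and É. Ricard, *Transfer of Fourier multipliers into Schur multipliers and sumsets in a discrete group*, arXiv:1001.5332.

[Pel1] V.V. Peller, *Estimates of functions of power bounded operators on Hilbert spaces*, J. Operator Theory 7 (1982), 341–372.

[Pel2] V.V. Peller, *Hankel operators and their applications*, Springer, 2003.

[Pis] G. Pisier, *Similarity problems and completely bounded maps*, Lecture Notes in Math. 1618, second edition, Springer, 2001.
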